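# A bijective proof of the Foda–Lee–Welsh identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foda, Lee and Welsh expressed the generating function of Burge's restricted partition pairs as a positive multiple sum governed by a continued fraction. Their proof passes through an alternating sum and the $q$-Pfaff–Saalschütz summation. We give a direct proof that uses neither. We write a partition pair as two binary words and show that the Burge transform is a substitution on their letters. The formula is then the Euclidean algorithm written out.

## 1. The theorem

Let $p,p'\ge1$, $0\le r\le p$ and $0\le s\le p'$ be integers. We call such parameters *admissible*, and put
$$a=r,\qquad b=p-r,\qquad \alpha=s,\qquad \beta=p'-s .$$
For $N,M\ge 0$, consider pairs of partitions
$$0\le\lambda_1\le\dots\le\lambda_N\le M,\qquad 0\le\mu_1\le\dots\le\mu_N\le M,$$
and set $\lambda_0=\mu_0=0$ and $\lambda_{N+1}=\mu_{N+1}=M$. The pair is *restricted* if
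$$\lambda_i-\mu_{i+1-a}\ge1-\alpha\quad(a\le i\le N),\qquad \mu_i-\lambda_{i+1-b}\ge1-\beta\quad(b\le i\le N).\tag{1}$$
Its weight is $\sum_{i=1}^N(\lambda_i+\mu_i)$. Let $R^{p,p'}_{r,s}(N,M)$ be the sum of $q^{\text{weight}}$ over restricted pairs, and let it be $0$ if $N<0$ or $M<0$. This is the polynomial $R(N,M,r,p-r,s,p'-s)$ of [FLW]. Condition (1) is the form of the definition in [FLW, Appendix A], and includes the exceptional cases $a=0$ and $b=0$.

We write $\left[{n+m\atop n}\right]$ for the Gaussian polynomial, which is $0$ unless $n,m\ge0$. The only outside fact we use is that it is the generating function of partitions in an $n\times m$ box.

Now let $p,p'$ be coprime, with continued fraction
$$p'/p=[c_1,\dots,c_{t-1},c_t+2],$$
where $t\ge1$, $c_1,c_t\ge0$, and all other $c_k\ge1$. Choose coprime $r,s$, an index $u$, a sequence $f=(f_1,\dots,f_T)$ and an exponent $\varepsilon$ in one of three ways.

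* **(A)** Take $1\le u\le t$ and $1\le d\le c_u$. Let $s/r=[c_1,\dots,c_{u-1},d]$ and $f=(c_1,\dots,c_{u-1},d,c_u-d,c_{u+1},\dots,c_t)$. Let $\varepsilon=n_{u,d}$, a summation variable below.
* **(B)** Let $s/r=[c_1,\dots,c_{t-1}]$, meaning $(r,s)=(0,1)$ if $t=1$. Let $u=t$, $f=(c_1,\dots,c_t)$ and $\varepsilon=0$.
* **(C)** Let $(r,s)=(0,1)$, $u=0$, $f=(c_1,\dots,c_t)$ and $\varepsilon=M$.

**Theorem 1 (Foda–Lee–Welsh).** *In each case, for all $N,M\ge0$,*
$$R^{p,p'}_{r,s}(N,M)=\sum q^{\varepsilon}\prod_{k=1}^{x}\prod_{i=1}^{f_k}q^{\,n_{k,i}(n_{k,i}-\theta_k)}\left[{2m_{k,i-1}+n_{k,i-1}-n_{k,i}\atop n_{k,i-1}-n_{k,i}}\right],\tag{2}$$
*where $\theta_k=0$ for $k\le u$ and $\theta_k=1$ for $k>u$. The sum is over $x$ with $\max(u,1)\le x\le T$ and over nonnegative integers $n_{k,i},m_{k,i}$ ($1\le k\le x$, $0\le i\le f_k$). Writing $(N_k,M_k)=(n_{k,f_k},m_{k,f_k})$, these are subject to the following conditions:*

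1. *$(n_{1,0},m_{1,0})=(N,M)$.*
2. *$n_{k,i}\le n_{k,i-1}$ and $m_{k,i}=m_{k,i-1}-n_{k,i}$ for $1\le i\le f_k$.*
3. *For $1\le k<x$,*
$$(n_{k+1,0},m_{k+1,0})=\begin{cases}(M_k,\;N_k)&k<u,\\ (N_k+1,\;M_k-1)&k=u,\\ (M_k+1,\;N_k-1)&k>u.\end{cases}$$
4. *$M_x=0$, and also $N_x=0$ if $x<T$.*

Case (A) is the main theorem of [FLW], their Theorem 4.4. Cases (B) and (C) are their Theorems 3.8 and 4.2. To compare notation, their $w_k$ is our $m_{k,0}$, so $m_{k,i}=w_k-\sum_{j=1}^i n_{k,j}$. Their side conditions "$\operatorname{wt}(n^{(u)})<w_u$ if $u<x$" and "$n_{k,f_k}>0$ if $u<k<x$" say exactly that the entries $m_{k+1,0}$ in condition 3 are nonnegative.

The boson–fermion identities of [FLW] come from equating (2) with the following formula, and then taking limits in $N$ or $M$.

**Theorem 2 (Burge).** *Put $G(X,Y)=\left[{N+M+X-Y\atop N+X}\right]\left[{N+M-X+Y\atop N-X}\right]$. For all admissible parameters and $N,M\ge0$,*
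$$R^{p,p'}_{r,s}(N,M)=\sum_{k\in\mathbb Z}\Bigl(q^{k^2pp'+k(p'r-ps)}G(kp,kp')-q^{(kp+r)(kp'+s)}G(kp+r,kp'+s)\Bigr).$$

### Previous proofs

The proof of Theorem 1 in [FLW] follows Burge [B] and has four steps.

1. Prove the alternating formula by a sieve.
2. Apply the $q$-Pfaff–Saalschütz sum to each of its terms. This gives a recurrence, the *Burge transform*.
3. Evaluate initial cases by cancellation in the alternating sum.
4. Iterate the transform, together with a conjugation and a shift, in several successive inductions.

Gessel and Krattenthaler [GK] treated step 1 by lattice paths, in much greater generality. Schilling and Warnaar [SW] pointed out that the form of the $q$-Saalschütz sum used in step 2 fails in certain parameter ranges, and checked that these ranges do not occur here. They and Warnaar [Wa] still derive the transform from that sum. The four steps, with these refinements, form the simplest proof I know in the literature.

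There are also combinatorial transforms on Forrester–Baxter paths, based on inserting and moving particles [FLPW, We]. They prove identities with one size parameter, whereas (2) has two.

### What is new

The new ingredient is a direct bijection for the Burge transform on restricted pairs (Section 3). It replaces steps 1 and 2. Step 3 becomes one chain of inequalities, and step 4 becomes one pass through the Euclidean algorithm for all three cases (Section 4). So Theorem 1 is proved with no signs, no hypergeometric summation, no exceptional ranges, and no use of Theorem 2.

The conjugation, the shift and the idea of iterating along the continued fraction are due to [B, FLW]. We reprove what we need. Splitting an object into a smaller object and a free partition is familiar from $P$-partitions [S] and from [FLPW]. The $q$-Saalschütz sum itself has bijective proofs, for example [AB, Z]. The point of our bijection is that it respects the restrictions (1), and I know of no earlier one that does.

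For completeness, Section 5 proves Theorem 2 by the standard exchange of tails.

## 2. Words

Encode $\lambda$ by the word $w_1$ with $N$ letters $E$ and $M$ letters $U$ in which exactly $\lambda_i$ letters $U$ precede the $i$th $E$. Encode $\mu$ by $w_2$ in the same way. Let $\mathcal W(N,M)$ be the set of all such pairs $w=(w_1,w_2)$.

The weight of a word is the number of ways to choose a $U$ and a later $E$ in it. The weight $\operatorname{wt}(w)$ of a pair is the sum of the weights of its two words. This agrees with the weight of $(\lambda,\mu)$.

The *gap* of a prefix $v_1$ of $w_1$ and a prefix $v_2$ of $w_2$ is
$$(g,h)=\bigl(|v_1|_E-|v_2|_E,\ |v_1|_U-|v_2|_U\bigr),$$
where $|v|_E$ and $|v|_U$ count letters. Prefixes may be empty or whole words.

The *box* is the rectangle $[-b,a]\times[-\alpha,\beta]$. It contains $(0,0)$. We reserve the word *corner* for its two vertices
$$(a,-\alpha)\quad\text{and}\quad(-b,\beta).$$
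A *collision* is a pair of prefixes whose gap is a corner. These notions are symmetric under exchanging the two words together with $(a,\alpha)\leftrightarrow(b,\beta)$.

**Lemma 3.** *If two words have prefixes whose gap satisfies $g\ge a,\ h\le-\alpha$, or $g\le-b,\ h\ge\beta$, then they have a collision. A pair in $\mathcal W(N,M)$ is restricted if and only if it has no collision.*

*Proof.* Take prefixes with $g\ge a$ and $h\le-\alpha$ of least total length. If $g>a$, we could delete the last letter of $v_1$. If $h<-\alpha$, we could delete the last letter of $v_2$. Hence $(g,h)=(a,-\alpha)$.

The prefixes of $w_1$ with $i$ letters $E$ have between $\lambda_i$ and $\lambda_{i+1}$ letters $U$, and both extremes occur. The same holds for $w_2$ and $\mu$. So the first condition in (1) fails exactly when some gap has $g=a$ and $h\le-\alpha$. The other corner is symmetric. ∎

We now fix an order in which to read the letters of a pair $z=(z_1,z_2)\in\mathcal W(n,m)$. Each word is read from left to right. Let $(g,h)$ be the gap of the parts read so far. Call $z_1$ *blocked* if $g\ge a$ or $h\ge\beta$. Call $z_2$ *blocked* if $g\le-b$ or $h\le-\alpha$.

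> **Reading rule.** If one word is finished, read from the other. Otherwise read from $z_1$ if it is not blocked, and from $z_2$ if $z_1$ is blocked.

**Lemma 4.** *Until the gap is first a corner,*

*(i) the gap stays in the box, and*

*(ii) a blocked word is read only when the other word is finished.*

*Moreover, (iii) if $z$ has a collision, then the gap is a corner at some moment of the reading.*

*Proof.* Reading from an unblocked word keeps the gap in the box. Within the box, both words are blocked only at a corner. Once a word is finished, each coordinate of the gap moves monotonically to $0$. This proves (i) and (ii).

For (iii), let $(v_1,v_2)$ be a collision and suppose the gap is never a corner. Suppose that at some moment exactly $v_1$ has been read from $z_1$, and less than $v_2$ from $z_2$. Then the gap is coordinatewise at least a corner. So $z_1$ is blocked, and by (ii) it is not read next. The same holds with the words exchanged. Thus whichever word first reaches the end of its prefix waits for the other. The reading therefore passes through $(v_1,v_2)$, a contradiction. ∎

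## 3. The Burge transform as a substitution

**Proposition 5.** *For admissible $p,p',r,s$ and $N,M\ge0$,*
$$R^{p,p'+p}_{r,s+r}(N,M)=\sum_{n=0}^{\min(N,M)}q^{n^2}\left[{2M+N-n\atop N-n}\right]R^{p,p'}_{r,s}(n,M-n).\tag{3}$$

*Proof.* The box and the reading rule refer to $p,p',r,s$. Give each letter a subscript $j\in\{1,2\}$ to show which word it belongs to, and put $j'=3-j$.

Take $n$ with $0\le n\le\min(N,M)$, any pair $z\in\mathcal W(n,M-n)$, and nonnegative integers $k_1,\dots,k_{2M+1}$ with sum $N-n$. List the $2M$ letters of $z$ in reading order. Replace the $\tau$th letter by a *segment*, according to
$$\boxed{\;U_j\mapsto(E_jE_{j'})^{k_\tau}\,U_j,\qquad E_j\mapsto(E_jE_{j'})^{k_\tau}\,E_jU_{j'}.\;}\tag{4}$$
Append $(E_1E_2)^{k_{2M+1}}$, and separate the letters by subscript. Each of the two resulting words has $(N-n)+n$ letters $E$ and $(M-n)+n$ letters $U$. So we obtain a pair $w\in\mathcal W(N,M)$.

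**Step 1: the map $(n,z,k)\mapsto w$ is a bijection.**
Given any $w\in\mathcal W(N,M)$, we recover the segments one at a time. The letters of $z$ found so far determine the next subscript $j$ by the reading rule, because a word of $z$ is finished exactly when it has $M$ letters. Remove letters alternately from the fronts of $w_j$ and $w_{j'}$, starting with $w_j$, until a $U$ has been removed. The removed string has exactly one of the forms (4). This forces $k_\tau$ and the next letter of $z$.

To see that this always succeeds, temporarily pad $w_1$ and $w_2$ on the right with infinitely many letters $E$. Each segment uses one $U$, so we obtain $2M$ segments and words $z_1,z_2$ of length $M$. Counting the letters $U$ of $w_1$ gives $|z_1|_U+|z_2|_E=M$. Hence $|z_1|_E=|z_2|_E=:n$.

Both words of $w$ have therefore lost the same number $n+k_1+\dots+k_{2M}$ of letters $E$. This number is at most $N$, as we see from the word that supplied the last $U$. (If $M=0$, it is $0$.) So no padding was used, and the same power $E^{k_{2M+1}}$ remains in both words.

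**Step 2: the weights.**
Put $\kappa_\tau=k_{\tau+1}+\dots+k_{2M+1}$. Choosing $k$ is the same as choosing a partition
$$N-n\ge\kappa_1\ge\dots\ge\kappa_{2M}\ge0 .$$
For each $j$, the number of letters $E_j$ after the $\tau$th segment is $\kappa_\tau$ plus the number of letters $E_j$ after the $\tau$th letter of $z$. So the $U$ that ends the $\tau$th segment contributes to $\operatorname{wt}(w)$:

* $\kappa_\tau$ plus the number of later letters $E_j$ of $z$, if the $\tau$th letter is $U_j$;
* $\kappa_\tau$ plus the number of later letters $E_{j'}$ of $z$, if the $\tau$th letter is $E_j$.

The counts of the first kind add up to $\operatorname{wt}(z)$. Those of the second kind count each pair consisting of an $E_1$ and an $E_2$ of $z$ exactly once. Hence
$$\operatorname{wt}(w)=\operatorname{wt}(z)+n^2+\kappa_1+\dots+\kappa_{2M}.\tag{5}$$
Summing over $\kappa$ gives the Gaussian polynomial in (3).

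**Step 3: the restrictions.**
By (4), if the gap of $z$ after $\tau$ letters is $(g,h)$, then the gap of $w$ after $\tau$ segments is $(g,h-g)$. This shear sends the corners to
$$(a,-\alpha-a)\quad\text{and}\quad(-b,\beta+b),$$
which are the corners for the parameters $p,p'+p,r,s+r$. By Lemma 4(iii), if $z$ has a collision, then $w$ has a collision for these new parameters.

Conversely, suppose $z$ has no collision but prefixes $v_1,v_2$ of $w$ have gap $(a,-\alpha-a)$. Since $z$ has no collision, $(a,\alpha)\ne(0,0)$. Thus $|v_1|_U<|v_2|_U\le M$. Let $S$ be the segment that ends with the first $U$ of $w_1$ beyond $v_1$, and let $(g,h)$ be the gap of $z$ just before the letter that gives $S$.

This gap lies in the box and is not a corner, so $h-g>-\alpha-a$. The segments before $S$ contain $|v_1|_U$ letters $U_1$. Hence they contain
$$|v_1|_U-(h-g)<|v_2|_U$$
letters $U_2$. Therefore
$$\text{the last $U$ of $v_2$ lies in a segment after $S$.}\tag{$*$}$$

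By the end of $S$, then, all of $v_1$ has been produced but only part of $v_2$. So the first coordinate of the gap is now at least $a$. The segment $S$ comes from $U_1$ or from $E_2$, which leave that coordinate at $g$ or $g-1$ respectively. Since $g\le a$, it comes from $U_1$, and $g=a$.

So $z_1$ was read while blocked. By Lemma 4(ii), $z_2$ was finished. Since $g=a\ge0$, the word $z_1$ had no $E$ left. All later segments therefore come from $U_1$ and contain no $U_2$. This contradicts $(*)$.

The other corner is treated in the same way, because (4) and Lemma 4 are symmetric in the two words. By Lemma 3, $z$ is restricted for $p,p',r,s$ exactly when $w$ is restricted for $p,p'+p,r,s+r$. With (5), this proves (3). ∎

**Example.** Take $(p,p',r,s)=(2,3,1,1)$, $N=M=3$, $z=(UEU,\,EUU)$ and $k=(0,1,0,0,0,1,0)$. The reading order is $U_1E_1E_2U_1U_2U_2$, and the segments are
$$U_1\mid E_1E_2E_1U_2\mid E_2U_1\mid U_1\mid U_2\mid E_2E_1U_2 .$$
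So $w=(UEEUUE,\,EUEUEU)$ and $\kappa=(2,1,1,1,1,0)$. Equation (5) reads $8=1+1+6$.

## 4. Proof of Theorem 1

Let $N,M\ge0$, and write $\delta=\delta_{N,0}\,\delta_{M,0}$. We need three elementary facts:
$$R^{p,p'}_{r,s}(N,M)=R^{p',p}_{s,r}(M,N),\tag{6}$$
$$R^{p,p'}_{1,0}(N,M)=\delta+q^NR^{p,p'}_{1,1}(N,M-1),\tag{7}$$
$$R^{1,2}_{0,1}(N,M)=\delta_{M,0}.\tag{8}$$

For (6), reverse both words and interchange $E$ and $U$. This preserves the weight and transforms the set of gaps by $(g,h)\mapsto(-h,-g)$. The corners become $(\alpha,-a)$ and $(-\beta,b)$, as required.

For (7), the corners are $(1,0)$ and $(1-p,p')$. The empty pair contributes $\delta$. In any other pair that avoids the gap $(1,0)$, the word $w_1$ begins with $U$ and $w_2$ ends with $U$. Delete these two letters, which lowers the weight by $N$. Prefix pairs with $v_1$ empty or $v_2=w_2$ had $g,h\le0$ and were not collisions. All other prefix pairs survive, with $h$ lowered by $1$. So the corners become $(1,-1)$ and $(1-p,p'-1)$, as required.

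For (8), condition (1) reads
$$0=\lambda_0\ge\mu_1\ge\lambda_1\ge\mu_2\ge\dots\ge\lambda_N\ge\mu_{N+1}=M .$$

Now put $Z^{p,p'}(N,M)=q^{-M}R^{p,p'}_{0,1}(N,M)$. By (6) and (7),
$$Z^{p,p'}(N,M)=\delta+R^{p',p}_{1,1}(M,N-1)=\delta+R^{p,p'}_{1,1}(N-1,M).$$
In particular $R^{p,p'}_{1,1}(N,M)=Z^{p,p'}(N+1,M)$, and this also holds trivially for $M=-1$. Eliminating $R_{1,1}$ gives
$$R^{p,p'}_{1,0}(N,M)=\delta+q^NZ^{p,p'}(N+1,M-1),\tag{9}$$
$$Z^{p,p'}(N,M)=\delta+Z^{p',p}(M+1,N-1).\tag{10}$$
Also, (8) gives $Z^{1,2}(N,M)=\delta_{M,0}$, and (3) with $(r,s)=(0,1)$ reads
$$Z^{p,p'+p}(N,M)=\sum_{n=0}^{\min(N,M)}q^{n(n-1)}\left[{2M+N-n\atop N-n}\right]Z^{p,p'}(n,M-n).\tag{11}$$

Expand $R^{p,p'}_{r,s}(N,M)$ as follows. In case (C), first write it as $q^MZ^{p,p'}(N,M)$.

> At stage $k=1,\dots,T$, apply (3) if $k\le u$, or (11) if $k>u$, exactly $f_k$ times.
>
> Between stages $k$ and $k+1$, apply (6) if $k<u$, (9) if $k=u$, and (10) if $k>u$.
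>
> After stage $T$, apply (8).

This is the Euclidean algorithm. Rule (3) subtracts $1$ from both $p'/p$ and $s/r$, and (6) inverts both. Rules (11) and (10) do the same to $p'/p$ alone, and (9) leaves $p'/p$ unchanged.

Hence after stage $u$ we have $(r,s)=(1,0)$ in case (A), as (9) requires, and $(r,s)=(0,1)$ in case (B). After stage $T$ we have $(p,p')=(1,2)$ in every case, as (8) requires. All parameters that occur are admissible. Indeed, $p$ and $p'$ stay positive, so $(r,s)=(1,0)$ and $(0,1)$ are admissible, and undoing (3) or (6) preserves admissibility.

Let $(n_{k,i},m_{k,i})$ be the arguments after $i$ steps of stage $k$. Then condition 1 holds. Rules (3) and (11) give condition 2 and the factors of the product in (2). Rules (6), (9) and (10) give the three lines of condition 3. Terms with a negative argument vanish.

A nonzero term of the expansion ends in one of two ways. It may take the summand $\delta$ in (9) or (10) after a stage $x$ with $u\le x<T$, which requires $N_x=M_x=0$. Otherwise it reaches (8), with $x=T$ and $M_T=0$. This is condition 4.

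Finally, in case (A), rule (9) supplies the factor $q^{N_u}=q^{n_{u,d}}=q^\varepsilon$. The terms that stop at $x=u$ have $N_u=0$, so the same factor is correct for them. In case (C), $q^\varepsilon$ is the initial factor $q^M$. This proves (2). ∎

## 5. Proof of Theorem 2

This section is independent of Sections 3 and 4. The argument is the usual tail exchange for non-intersecting paths, here on a cylinder; compare [GK].

For $(X,Y)\in\mathbb Z^2$, say that a pair of words has *type* $(X,Y)$ if
$$|w_1|_E=N+X,\quad |w_1|_U=M-Y,\quad |w_2|_E=N-X,\quad |w_2|_U=M+Y .$$
These pairs have generating function $G(X,Y)=G(-X,-Y)$. Form the disjoint union of two finite families:

* *positive* pairs, with type in $\mathbb Z(p,p')$ and value $+q^{\operatorname{wt}(w)+XY+sX-rY}$;
* *negative* pairs, with type in $(r,s)+\mathbb Z(p,p')$ and value $-q^{\operatorname{wt}(w)+XY}$.

The total value is the right side of Theorem 2, after replacing $k$ by $-k$ in its first term.

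Apart from the positive type $(0,0)$, every type satisfies $X\ge a,\ Y\ge\alpha$ or $X\le-b,\ Y\le-\beta$. The whole words have gap $(2X,-2Y)$, so such pairs have a collision by Lemma 3. The pairs without a collision therefore contribute exactly $R^{p,p'}_{r,s}(N,M)$. It remains to cancel the others.

Any two collisions of a pair are nested. Otherwise one would have a longer first prefix and a shorter second prefix than the other. Their gaps would then be distinct and coordinatewise comparable, whereas the two corners are incomparable.

So there is a first collision $(v_1,v_2)$. Write its gap as $(A,-B)$, where $(A,B)$ is $(r,s)$ or $(r-p,s-p')$. Exchange the tails:
$$(v_1y_1,\ v_2y_2)\longmapsto(v_1y_2,\ v_2y_1).$$
The first collision is unchanged, so this is an involution. It changes the type $(X,Y)$ to $(A-X,B-Y)$, and thus matches the positive pairs having a collision with the negative pairs.

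The weight changes by
$$(|v_1|_U-|v_2|_U)(|y_2|_E-|y_1|_E)=-B(A-2X).$$
Hence $\operatorname{wt}(w)+XY$ changes by $BX-AY$. For $(X,Y)\in\mathbb Z(p,p')$ this equals $sX-rY$, for either choice of $(A,B)$. So the matched values cancel. ∎

Theorems 1 and 2 together give the doubly bounded boson–fermion identities of [FLW].
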